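\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tloc}{\mathbf T_{\textup{loc}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\osc}{osc}

\title[Local $Tb$ by Telescoping]{The Perfect Local $Tb$ Theorem by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local $Tb$ Theorem for perfect dyadic Calder\'on-Zygmund operators allows test functions in $L^{p_1}$ and $L^{p_2}$, for any $1<p_1,p_2<\infty$. This note gives a short proof for all exponents and dimensions. After the usual stopping time, the bilinear form telescopes into pieces, each controlled by averages over the children of a single cube. Orthogonality and the Carleson embedding in $L^2$ sum these pieces. Neither the $T1$ Theorem nor any martingale transform inequality is used.
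\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal D$ be the dyadic cubes of $\mathbb R^n$, and let $\av{f,g}=\int fg\,dx$. By a \emph{perfect Calder\'on-Zygmund operator} we mean a linear operator $T$ such that
\begin{equation}\label{e.kernel}
\av{Tf,g}=\iint K(x,y)f(y)g(x)\,dy\,dx
\end{equation}
whenever $f$ and $g$ are supported on disjoint dyadic cubes. Here $|K(x,y)|\le|x-y|^{-n}$, and $K$ is constant on each product of two disjoint dyadic cubes. We write $T^*$ for the transpose of $T$.

Only two consequences of this definition are needed. First, evaluating $K$ at the centers of two distinct dyadic cubes $R,R'$ of equal size gives
\begin{equation}\label{e.size}
|\av{T(f\one_{R'}),g\one_R}|\le |R|\,|\av f_{R'}|\,|\av g_R|\,,
\end{equation}
where $\av f_Q$ is the average of $f$ over $Q$. Second, for $Q\in\mathcal D$ and compactly supported $f$,
\begin{equation}\label{e.perfect}
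\av{T(f\one_Q),g}=\av{Tf,g}\quad\text{if $g$ is supported on $Q$ and }\int g\,dx=0\,.
\end{equation}
The same statements hold for $T^*$.

David and Journ\'e \cite{DJ} showed that the boundedness of a singular integral can be decided by testing it on the function $1$. In the local $Tb$ Theorem of Christ \cite{C}, each cube has its own test function.

\begin{definition}
Let $1<p<\infty$ and $\mathbf A>1$. A \emph{system of $p$-accretive functions with constant $\mathbf A$} assigns to each $Q\in\mathcal D$ a function $b_Q$, supported on $Q$, with $\av{b_Q}_Q=1$ and $\|b_Q\|_p\le\mathbf A|Q|^{1/p}$.
\end{definition}

\begin{theorem}\label{t.main}
Let $T$ be a perfect Calder\'on-Zygmund operator, and let $1<p_1,p_2<\infty$. For $j=1,2$, let $\{b^j_Q\}$ be a system of $p_j$-accretive functions with constant $\mathbf A$. If
\[
\int_Q|Tb^1_Q|^{p_2'}\,dx\le\Tloc^{p_2'}|Q|\,,\qquad
\int_Q|T^*b^2_Q|^{p_1'}\,dx\le\Tloc^{p_1'}|Q|\,,\qquad Q\in\mathcal D\,,
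\]
then $T$ has a bounded extension to $L^2$, of norm at most $C(1+\Tloc)$, where $C$ depends only on $n,\mathbf A,p_1,p_2$.
\end{theorem}

\begin{remark}
The pairings above are understood as follows. Let $\mathcal F_j$ be the linear span of the functions $\one_R$ and $b^j_Q\one_R$, for $Q,R\in\mathcal D$. Then $T:\mathcal F_1\to L^{p_2'}_{\textup{loc}}$ and $T^*:\mathcal F_2\to L^{p_1'}_{\textup{loc}}$ are linear maps, with $\av{Tf,g}=\av{f,T^*g}$, and \eqref{e.kernel} refers to $f\in\mathcal F_1$, $g\in\mathcal F_2$. No continuity is assumed. These conditions are automatic when $T$ is integration against a truncated or locally bounded kernel, the setting of the proofs in \cite{LV,AR}. We will not need to truncate. The $L^2$ bound is proved on the dense class of \emph{step functions}, the finite linear combinations of the $\one_R$.
\end{remark}

The Theorem is due to Auscher, Hofmann, Muscalu, Tao and Thiele \cite[Theorem 6.8]{AHMTT}. They verify the hypotheses of the $T1$ Theorem by two nested absorption arguments, a scheme developed further by Hofmann \cite{H} and Mirek-Thiele \cite{MT}. Direct proofs were given by Auscher-Routin \cite[\S8]{AR} and Lacey-V\"ah\"akangas \cite{LV}. The last of these also reduces to the $T1$ Theorem. It then rests on an $L^p$ inequality for twisted martingale transforms, which is proved there by two more applications of the $T1$ Theorem.

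The proof below estimates $\av{Tf,g}$ directly in $L^2\times L^2$. A stopping time attaches a pair of test functions $(b,c)$ to each cube, and H\"older's inequality bounds the averages of
\[
b\,,\qquad c\,,\qquad c\,Tb\,,\qquad b\,T^*c\,.
\]
Each cube contributes a bilinear form that depends only on the averages of $f$ and $g$ over its children. Outside a Carleson family of cubes, this form vanishes at $(b,c)$, and it gains the oscillation of the four averages when either entry is the test function. Bounded martingales have square summable oscillations, so no $L^p$ theory is required, however close to $1$ the exponents are. The deepest fact used is the $L^2$ bound for the dyadic maximal function.

The contribution is this arrangement of the argument; the individual devices have precedents. The closest work is \cite[\S\S7--8]{AR}: our telescoping sum is a form of their adapted Beylkin-Coifman-Rokhlin algorithm \cite{BCR}. The stopping time, the buffer cubes, and the use of adapted martingale differences of $Tb$ come from \cite{AHMTT}, see also \cite{H}. Bounding an adapted difference by an ordinary one plus a Carleson term goes back to Coifman-Jones-Semmes \cite{CJS}. The two parallel stopping trees, and the proof of \eqref{e.M} below, follow \cite[\S\S3,\,5]{LV}. For kernels that are not perfect, see Auscher-Yang \cite{AY}, Hyt\"onen-Nazarov \cite{HN}, and the recent paper of Merlo-Mourgoglou-Puliatti \cite{MMP}.

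Notation: All cubes are dyadic, $\ell Q$ is the side length of $Q$, and $\ch(Q)$ is the set of its $2^n$ children. Constants implied by $\lesssim$ depend only on $n,\mathbf A,p_1,p_2$.

\section{The Oscillation Inequality}

The operator $T$ plays no part in this section. Fix a cube $Q_0$, and consider only cubes contained in it. We recall the dyadic Carleson embedding: if $a_Q\ge0$ and $\sum_{Q\subset P}a_Q\le C|P|$ for all $P$, then
\begin{equation}\label{e.embed}
\sum_Q a_Q|\av f_Q|^2\le4C\|f\|_2^2\,.
\end{equation}
To see this, let $f^*$ be the dyadic maximal function of $f$. Passing to maximal cubes, the sum of the $a_Q$ with $|\av f_Q|>t$ is at most $C|\{f^*>t\}|$. Integrate against $2t\,dt$, and use Doob's inequality $\|f^*\|_2\le2\|f\|_2$.

For a scalar or vector valued function $h$, integrable on $Q$, define two seminorms by
\[
[h]_Q:=\Bigl(2^{-n}\sum_{R\in\ch(Q)}|\av h_R|^2\Bigr)^{1/2},\qquad
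\osc_Qh:=\bigl[h-\av h_Q\bigr]_Q\,.
\]
Vectors carry the Euclidean norm. Expanding the square gives
\begin{equation}\label{e.pyth}
|Q|(\osc_Qh)^2=\sum_{R\in\ch(Q)}|R|\,|\av h_R|^2-|Q|\,|\av h_Q|^2\,.
\end{equation}

\begin{proposition}\label{p.osc}
Let $\mathcal B$ be a family of cubes with $\sum_{Q\in\mathcal B,\,Q\subset P}|Q|\le L|P|$ for all $P$. Suppose that each cube $Q$ carries a vector valued function $h_Q$ with $|\av{h_Q}_Q|\le L$, and that $h_R=h_Q$ whenever $Q\notin\mathcal B$ and $R\in\ch(Q)$. Set
\[
\omega_Q:=\begin{cases}1&Q\in\mathcal B\,,\\ \osc_Qh_Q&Q\notin\mathcal B\,,\end{cases}
\qquad\quad
\Box_Qf:=\osc_Qf+\omega_Q|\av f_Q|\,.
\]
Then, with a constant $C_L$ depending only on $L$,
\begin{equation}\label{e.osc}
\sum_Q|Q|(\Box_Qf)^2\le C_L\|f\|_2^2\,.
\end{equation}
\end{proposition}

\begin{proof}
Summed over any number of generations, \eqref{e.pyth} telescopes. Hence $\sum_Q|Q|(\osc_Qf)^2\le\|f\|_2^2$.

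Next put $m_Q:=|Q|\,|\av{h_Q}_Q|^2$, so that $0\le m_Q\le L^2|Q|$. Then
\[
|Q|\omega_Q^2\le\sum_{R\in\ch(Q)}m_R-m_Q+(1+L^2)|Q|\,\one_{\{Q\in\mathcal B\}}\,.
\]
This is \eqref{e.pyth} if $Q\notin\mathcal B$, and it follows from the bounds on $m_Q$ and $m_R$ if $Q\in\mathcal B$. Telescoping once more,
\[
\sum_{Q\subset P}|Q|\omega_Q^2\le L^2|P|+(1+L^2)L|P|\,.
\]
Now apply \eqref{e.embed} with $a_Q=|Q|\omega_Q^2$.
\end{proof}

\section{The Corona}

Dividing $T$ by $1+\Tloc$, we may assume that the hypotheses hold with $\Tloc=1$. Any two step functions are supported on a union of $2^n$ cubes of equal size, and \eqref{e.size} with Cauchy-Schwarz bounds the interaction between two different ones. So it is enough to prove
\begin{equation}\label{e.goal}
|\av{Tf,g}|\lesssim\|f\|_2\|g\|_2
\end{equation}
for step functions supported on one cube $Q_0$. From now on, all cubes lie in $Q_0$.

Put $\eta:=(2\mathbf A)^{-p_1'}$ and $\lambda:=2(\mathbf A^{p_1}+1)/\eta$. The stopping family $\mathcal S_1$ starts with $Q_0$. Given $S\in\mathcal S_1$, add to $\mathcal S_1$ the maximal cubes $Q\subset S$ for which
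\[
|\av{b^1_S}_Q|<\tfrac12\qquad\text{or}\qquad
\bigl\langle|b^1_S|^{p_1}+|Tb^1_S|^{p_2'}\bigr\rangle_Q>\lambda\,.
\]
The cube $S$ meets neither condition. Let $U$ be the union of the selected cubes that meet the first one. Then
\[
|S|=\Bigl|\int_S b^1_S\,dx\Bigr|\le\tfrac12|S|+\mathbf A|S|^{1/p_1}|S\setminus U|^{1/p_1'}\,,
\]
so $|S\setminus U|\ge\eta|S|$. The other selected cubes have total measure at most $\lambda^{-1}(\mathbf A^{p_1}+1)|S|=\eta|S|/2$. Thus the part of $S$ left uncovered has measure at least $\eta|S|/2$, and these parts are disjoint for distinct $S\in\mathcal S_1$. Construct $\mathcal S_2$ in the same way from $b^2_S$ and $T^*$, exchanging $p_1$ and $p_2$. We obtain
\begin{equation}\label{e.packing}
\sum_{S\in\mathcal S_1\cup\mathcal S_2\,:\,S\subset P}|S|\lesssim|P|\qquad\text{for all }P\,.
\end{equation}

The \emph{pair attached to $Q$} is $(b,c):=(b^1_{S_1},b^2_{S_2})$, where $S_j$ is the smallest member of $\mathcal S_j$ containing $Q$. By minimality, $Q$ meets none of the stopping conditions for $S_j$. Hence
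\begin{equation}\label{e.good}
|\av b_Q|,\,|\av c_Q|\ge\tfrac12\,,\qquad
\bigl\langle|b|^{p_1}+|Tb|^{p_2'}+|c|^{p_2}+|T^*c|^{p_1'}\bigr\rangle_Q\lesssim1\,.
\end{equation}
We apply Proposition~\ref{p.osc} to
\[
h_Q:=(b,\ c,\ c\,Tb,\ b\,T^*c)\,,
\]
taking for $\mathcal B$ the \emph{buffer cubes}, those with a child in $\mathcal S_1\cup\mathcal S_2$. The packing condition on $\mathcal B$ follows from \eqref{e.packing}. The bound $|\av{h_Q}_Q|\lesssim1$ follows from \eqref{e.good} and H\"older's inequality. A cube outside $\mathcal B$ has the same attached pair as its children. So \eqref{e.osc} holds with $L\lesssim1$, and this fixes the meaning of $\omega_Q$ and $\Box_Q$.

\medskip

We now expand the bilinear form. For $f\in\mathcal F_1$ and $g\in\mathcal F_2$, and with $(b,c)$ attached to $Q$, define
\begin{align*}
M_Q(f,g)&:=\frac{\av f_Q}{\av b_Q}\,\frac{\av g_Q}{\av c_Q}\,\av{T(b\one_Q),c\one_Q}\,,\\
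D_Q(f,g)&:=\av{T(f\one_Q),g\one_Q}-M_Q(f,g)\,,\\
B_Q(f,g)&:=D_Q(f,g)-\sum_{R\in\ch(Q)}D_R(f,g)\,.
\end{align*}
The first of these forms satisfies
\begin{equation}\label{e.M}
|M_Q(f,g)|\lesssim|Q|\,|\av f_Q|\,|\av g_Q|\,.
\end{equation}
Indeed, $\rho:=c\one_Q-\av c_Qb^2_Q$ is supported on $Q$, has integral zero, and satisfies $\|\rho\|_{p_2}\lesssim|Q|^{1/p_2}$. By \eqref{e.perfect},
\[
\av{T(b\one_Q),c\one_Q}=\av c_Q\av{b\one_Q,T^*b^2_Q}+\av{Tb,\rho}\,.
\]
Both terms are $\lesssim|Q|$ in modulus, by H\"older's inequality, \eqref{e.good}, and the hypothesis on $T^*b^2_Q$.

For step functions $f,g$ supported on $Q_0$, and $2^{-k}\le\ell Q_0$, the definitions telescope to
\begin{equation}\label{e.tele}
\av{Tf,g}=M_{Q_0}(f,g)+\sum_{\ell Q>2^{-k}}B_Q(f,g)+\sum_{\ell R=2^{-k}}D_R(f,g)\,.
\end{equation}
The first term is $\lesssim\|f\|_2\|g\|_2$ in modulus, by \eqref{e.M}. In the next two sections we show that
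\begin{gather}
\label{e.B}
|B_Q(f,g)|\lesssim|Q|\,\Box_Qf\,\Box_Qg\,,\\
\label{e.D}
\limsup_{k\to\infty}\sum_{\ell R=2^{-k}}|D_R(f,g)|\lesssim\|f\|_2\|g\|_2\,.
\end{gather}
By \eqref{e.B}, Cauchy-Schwarz and \eqref{e.osc}, we have $\sum_Q|B_Q(f,g)|\lesssim\|f\|_2\|g\|_2$. Letting $k\to\infty$ in \eqref{e.tele} then gives \eqref{e.goal}, and with it Theorem~\ref{t.main}.

\section{The Term $B_Q$}

We prove \eqref{e.B} for all $f\in\mathcal F_1$ and $g\in\mathcal F_2$. Below, $R$ and $R'$ run over the children of $Q$. By definition,
\[
B_Q(f,g)=\sum_{R\ne R'}\av{T(f\one_{R'}),g\one_R}+\sum_RM_R(f,g)-M_Q(f,g)\,.
\]
So \eqref{e.size} and \eqref{e.M} give a bound in which only averages appear:
\begin{equation}\label{e.crude}
|B_Q(f,g)|\lesssim|Q|\,[f]_Q\,[g]_Q\,.
\end{equation}
If $Q$ is a buffer cube, then $[f]_Q\le\osc_Qf+|\av f_Q|=\Box_Qf$, and likewise for $g$. This proves \eqref{e.B} in that case.

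Otherwise, one pair $(b,c)$ is attached to $Q$ and to all of its children, and \eqref{e.crude} improves on the test functions.

\begin{lemma}\label{l.gain}
If $Q\notin\mathcal B$, then $B_Q(b,c)=0$, and for all $f\in\mathcal F_1$, $g\in\mathcal F_2$,
\[
|B_Q(b,g)|\lesssim|Q|\,\omega_Q\,[g]_Q\,,\qquad
|B_Q(f,c)|\lesssim|Q|\,\omega_Q\,[f]_Q\,.
\]
\end{lemma}

\begin{proof}
Let $P$ be $Q$ or one of its children. Then $D_P(b,c)=0$ by definition, which gives the first claim. Put $u_P:=\av{c\,Tb}_P/\av c_P$. By \eqref{e.perfect},
\[
D_P(b,g)=\Bigl\langle T(b\one_P),\Bigl(g-\frac{\av g_P}{\av c_P}\,c\Bigr)\one_P\Bigr\rangle
=\int_Pg\,Tb\,dx-u_P\int_Pg\,dx\,.
\]
The integral of $g\,Tb$ is additive in $P$, so it cancels from $B_Q$, leaving
\[
B_Q(b,g)=\sum_R(u_R-u_Q)\int_Rg\,dx\,.
\]
Here
\[
u_R-u_Q=\frac{\bigl(\av{c\,Tb}_R-\av{c\,Tb}_Q\bigr)-u_Q\bigl(\av c_R-\av c_Q\bigr)}{\av c_R}\,.
\]
By \eqref{e.good}, $|u_Q|\lesssim1$ and $|\av c_R|\ge\frac12$. As $c$ and $c\,Tb$ are coordinates of $h_Q$, we get $|u_R-u_Q|\lesssim\omega_Q$. This proves the first inequality. The second is the same statement for $T^*$, and uses the coordinates $b$ and $b\,T^*c$.
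\end{proof}

Write $f=\alpha b+f_0$ and $g=\beta c+g_0$, with $\alpha:=\av f_Q/\av b_Q$ and $\beta:=\av g_Q/\av c_Q$. Since $|\alpha|\le2|\av f_Q|$ and $\av{f_0}_Q=0$, we have
\[
|\alpha|\omega_Q\le2\,\Box_Qf\,,\qquad
[f_0]_Q=\osc_Qf_0\le\osc_Qf+|\alpha|\omega_Q\le2\,\Box_Qf\,,
\]
and likewise for $\beta$ and $g_0$. By Lemma~\ref{l.gain} and \eqref{e.crude},
\begin{align*}
|B_Q(f,g)|&=\bigl|\alpha B_Q(b,g_0)+\beta B_Q(f_0,c)+B_Q(f_0,g_0)\bigr|\\
&\lesssim|Q|\bigl(|\alpha|\omega_Q[g_0]_Q+|\beta|\omega_Q[f_0]_Q+[f_0]_Q[g_0]_Q\bigr)\\
&\lesssim|Q|\,\Box_Qf\,\Box_Qg\,.
\end{align*}
This is \eqref{e.B}.

\section{The Diagonal Term}

It remains to prove \eqref{e.D}. Take $k$ so large that the step functions $f$ and $g$ are constant on each cube $R$ of side $2^{-k}$. By \eqref{e.M},
\begin{equation}\label{e.last}
|D_R(f,g)|\lesssim|\av f_R|\,|\av g_R|\,\bigl(|R|+|\av{T\one_R,\one_R}|\bigr)\,.
\end{equation}
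If $T$ is integration against a bounded kernel, then $|\av{T\one_R,\one_R}|\le\|K\|_\infty|R|^2\le|R|$ for large $k$, and \eqref{e.D} follows at once.

In general, let $\varphi:=T^*\one_{Q_0}$, which lies in $L^{p_1'}(Q_0)$. The function $\one_R-b^1_R$ is supported on $R$ and has integral zero, so \eqref{e.perfect} for $T^*$ yields
\[
\av{T\one_R,\one_R}=\av{Tb^1_R,\one_R}+\bigl\langle\one_R-b^1_R,\ \varphi-\av\varphi_R\bigr\rangle\,.
\]
The hypotheses on $b^1_R$, and the inequality $st\le s^{p_1}+t^{p_1'}$ for $s,t\ge0$, give
\[
|\av{T\one_R,\one_R}|\lesssim|R|+\int_R|\varphi-\av\varphi_R|^{p_1'}\,dx\,.
\]
Insert this in \eqref{e.last} and sum:
\[
\sum_{\ell R=2^{-k}}|D_R(f,g)|\lesssim\int|fg|\,dx
+\|fg\|_\infty\sum_{\ell R=2^{-k}}\int_R|\varphi-\av\varphi_R|^{p_1'}\,dx\,.
\]
The last sum tends to zero as $k\to\infty$, because the dyadic averages of $\varphi$ converge to $\varphi$ in $L^{p_1'}(Q_0)$. This proves \eqref{e.D}, and the proof of Theorem~\ref{t.main} is complete.

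\end{document}
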